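# The pseudo-arc is the spectrum of a C\*-diagonal in the Jiang–Su algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct C\*-diagonals in the Jiang–Su algebra $\mathcal Z$ whose spectra are one-dimensional, hereditarily indecomposable, and of the shape of any prescribed curve. The pseudo-arc, the pseudo-circle and all pseudo-solenoids occur. It follows that the $K_1$-groups of diagonals in $\mathcal Z$ with one-dimensional spectrum are exactly the countable torsion-free abelian groups. We also answer a question of Obermeyer and Winter: their diagonals depend on the parameters and form continuum many conjugacy classes.

## 1. Introduction

A *C\*-diagonal* in a unital C\*-algebra is a maximal abelian subalgebra which is the range of a faithful conditional expectation, whose normalisers generate the algebra, and whose pure states extend uniquely [Ku].

A *curve* is a one-dimensional metrisable continuum. A *graph* is a finite connected one-dimensional simplicial complex. A continuum is *hereditarily indecomposable* if any two subcontinua that meet are nested. Such a curve contains no arc and is locally connected at no point.

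### Previous results

- Deeley, Putnam and Strung [DPS] found the first diagonal in $\mathcal Z$. Its spectrum has the cohomology of a point and dimension at least two.
- X. Li [L1] found a diagonal whose spectrum is a locally connected curve; see also Austin–Mitra [AM]. He then found continuum many non-conjugate diagonals, all with the Menger curve as spectrum [L2, Theorem 1.4].
- Obermeyer and Winter [OW] wrote $\mathcal Z$ as an inductive limit of dimension drop algebras $Z_{L,L+1}$, and obtained a diagonal whose spectrum is a curve that is not locally connected. After their Theorem 4.7 they leave open whether this diagonal depends on the parameters of the construction.

All these curves contain arcs (for [OW], see Section 7).

### New results

Let $D_L\subset Z_{L,L+1}$ be the subalgebra of diagonal-matrix-valued functions.

**Theorem A.** *Let $P_n$ be graphs and $\varphi_n:P_{n+1}\to P_n$ continuous maps. There are integers $L_1<L_2<\cdots$ and unital embeddings $\Phi_n:Z_{L_n,L_n+1}\to Z_{L_{n+1},L_{n+1}+1}$, carrying $D_{L_n}$ into $D_{L_{n+1}}$, such that:*

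1. *$\varinjlim Z_{L_n,L_n+1}\cong\mathcal Z$, and $D=\varinjlim D_{L_n}$ is a C\*-diagonal in it;*
2. *the spectrum $X$ of $D$ is a hereditarily indecomposable curve;*
3. *$X\cong\varprojlim(P_n,\varphi_n')$ for surjections $\varphi_n'$ homotopic to $\varphi_n$.*

**Corollary B.**

1. *$\mathcal Z$ has a C\*-diagonal whose spectrum is the pseudo-arc. Its inclusion into $\mathcal Z$ is a KK-equivalence.*
2. *Every hereditarily indecomposable circle-like continuum, for example the pseudo-circle, is the spectrum of a C\*-diagonal in $\mathcal Z$.*
3. *Every curve is shape equivalent to a hereditarily indecomposable curve that is the spectrum of a C\*-diagonal in $\mathcal Z$.*
4. *An abelian group is $K_1(D)$ for a C\*-diagonal $D\subset\mathcal Z$ with one-dimensional spectrum if and only if it is countable and torsion-free.*

In particular, continuum many pairwise non-homeomorphic, nowhere locally connected curves occur as spectra.

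The construction of [OW] uses rapidly increasing parameters $K_n,M_n\to\infty$, with $L_{n+1}=L_nM_n(K_nL_n+1)$.

**Theorem C.** *The conjugacy class of an Obermeyer–Winter diagonal determines the group $\bigcup_nL_n^{-1}\mathbb Z\subset\mathbb Q$. These diagonals form continuum many conjugacy classes under $\operatorname{Aut}(\mathcal Z)$.*

### Quoted results

**(Q1)** [JS, Theorem 6.2] A simple, monotracial, infinite-dimensional inductive limit of prime dimension drop algebras, with unital connecting maps, is isomorphic to $\mathcal Z$.

**(Q2)** [L1, Theorem 1.10] An inductive limit of C\*-diagonals is a C\*-diagonal if the connecting maps are injective, preserve diagonals and normalisers, and intertwine the expectations. We call unital maps with these properties *diagonal embeddings*.

**(Q3)** (Crooked interval maps, going back to Bing; see [BK, §2].) For every $\eta>0$ there is a continuous $k:[0,1]\to[0,5]$ with $k(0)=0$, $k(1)=5$ and the following property. Whenever $a\le b$, there are $a\le b'\le a'\le b$ with $|k(b')-k(b)|<\eta$ and $|k(a')-k(a)|<\eta$.

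**(Q4)** The pseudo-arc is the only nondegenerate hereditarily indecomposable arc-like continuum [Bi]. Hereditarily indecomposable circle-like continua are classified by their Čech cohomology [Fe]. Here arc-like (circle-like) means an inverse limit of arcs (circles) with surjective bonding maps.

### Method

As in [JS, L1], our connecting maps are paths of direct sums of point evaluations. The new step is Proposition 5.1. It shows that every sufficiently winding map from a graph onto the spectrum of $D_L$ is a factor of the spectral map of some diagonal embedding.

## 2. Diagonal embeddings from motions

Fix $L\ge2$. Put $p=L$, $q=L+1$ and $[p]=\{1,\dots,p\}$, and let
$$A_L=Z_{p,q}=\{a\in C([0,1],M_p\otimes M_q): a(0)\in M_p\otimes1,\ a(1)\in1\otimes M_q\}.$$
The subalgebra $D_L$ is the standard C\*-diagonal, and its expectation deletes off-diagonal entries. An element normalises $D_L$ exactly when each of its values has at most one nonzero entry in every row and column.

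The spectrum $X_L$ of $D_L$ is the complete bipartite graph with edge set $E=[p]\times[q]$. The edge $(i,j)$ consists of the points $(t,i,j)$ with $t\in[0,1]$. It joins $v_i=(0,i,*)$ to $w_j=(1,*,j)$. We call $t$ the *height*, and write $O_t$ for the set of points of height $t$. The irreducible representation $\pi_t$ of $A_L$ at $t$ acts on $\ell^2(O_t)$.

Let $P$ be a graph and $g:P\to X_L$ a continuous map. A *configuration* on a finite set $F$ is a pair $c=(x,\mathcal B)$, where

- $x:F\to P$ is a map;
- $\mathcal B$ is a partition of $F$, and $g\circ x$ maps each block bijectively onto some $O_t$.

Elements of $F$ are called *strands*. A block is a *row* if $t=0$, a *column* if $t=1$, and a *packet* otherwise. These have $p$, $q$ and $pq$ strands respectively. Identifying each block with its $O_t$ and summing the representations $\pi_t$ gives a unital representation $\pi_c$ of $A_L$ on $\ell^2(F)$.

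A *motion* is a family $c(s)=(x_s,\mathcal B_s)$, indexed by a compact interval, such that $x_s(f)$ and $\pi_{c(s)}(a)$ are continuous in $s$ for all $f\in F$ and $a\in A_L$. Motions can be concatenated, reversed, continuously reparametrised, and run side by side on disjoint sets.

**Lemma 2.1.** *Put $p'=L'$ and $q'=L'+1$. Let $c_0,c_1$ be configurations on $[p']$ and $[q']$. Let $(c(s))_{s\in[0,1]}$ be a motion on $[p']\times[q']$ from the $q'$ disjoint copies $c_0\times[q']$ to the $p'$ disjoint copies $[p']\times c_1$. Then*
$$\Phi(a)(s)=\pi_{c(s)}(a),\qquad h(s,i,j)=x_s(i,j)$$
*define a unital homomorphism $\Phi:A_L\to A_{L'}$ and a continuous map $h:X_{L'}\to P$, with $\Phi(d)=d\circ g\circ h$ for $d\in D_L$. If $g\circ h$ is onto, then $\Phi$ is a diagonal embedding.*

*Proof.* We have $\Phi(a)(0)=\pi_{c_0}(a)\otimes1$ and $\Phi(a)(1)=1\otimes\pi_{c_1}(a)$. Also, $x_0(i,j)$ depends only on $i$, and $x_1(i,j)$ only on $j$. So $\Phi$ and $h$ are well defined.

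Up to a permutation of the basis, $\pi_{c(s)}(a)$ is a direct sum of matrices $\pi_t(a)$. This gives the formula on $D_L$, and shows that $\Phi$ preserves normalisers and intertwines the expectations. If $g\circ h$ is onto, then $\Phi$ is injective on $D_L$. Since the expectations are faithful, $\Phi$ is injective. ∎

## 3. Rich maps

A *gallery* of length $n$ in a graph is a sequence of edges $e_0,\dots,e_n$ in which consecutive edges meet; they may be equal. It is *closed* if $e_0=e_n$. List the closed galleries of length at most $pq$ in $X_L$ as $\gamma_1,\dots,\gamma_r$, and put
$$N=(r+1)pq.$$

Any gallery can be followed by a walk which traverses each term once or twice in succession. Since $X_L$ is finite and connected, there is a closed walk $W$ at $v_1$ containing such a subwalk for every gallery of length at most $Npq$.

Call $g:P\to X_L$ *rich* if it maps each edge homeomorphically onto an edge, and $W$ is the image of a walk in $P$. A rich map is onto.

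**Lemma 3.1.** *Every continuous map from a graph $P$ to $X_L$ is homotopic to a map that is rich on a subdivision of $P$.*

*Proof.* Homotope all vertices to $v_1$. Each edge becomes a loop, which is homotopic to a closed walk. Precede this walk by $W$ and its reverse, and subdivide the edge accordingly. ∎

Until the end of Section 5, fix a rich map $g$. Heights in $P$ are pulled back from $X_L$. Let $\mathcal E$ be the edge set of $P$, let $g_*:\mathbb Z^{\mathcal E}\to\mathbb Z^E$ be the induced map, and put $\mathbf1=\sum_{e\in E}e$.

A *turn* is a triple $(\alpha,u,\alpha')$ consisting of two edges, possibly equal, and a common vertex $u$. By richness, every turn in $X_L$ is the image of a turn in $P$. Let $\Lambda\subset\ker g_*$ be the subgroup generated by the vectors
$$(\alpha'-\alpha)-(\beta'-\beta),\tag{1}$$
where $(\alpha,u,\alpha')$ and $(\beta,u',\beta')$ are turns in $P$ with the same image. This generating set is symmetric.

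The next lemma will let us match the two ends of a dimension drop algebra.

**Lemma 3.2.** *Let $\delta\in\mathbb Z^{\mathcal E}$ satisfy $g_*\delta=\mathbf1$. There are $\zeta\in\ker g_*$, an integer $m_1\ge1$, and $\xi\in\mathbb Z^{\mathcal E}$ with all coordinates positive, such that*
$$\xi\equiv m_1(\delta+pq\,\zeta)\pmod\Lambda .$$

*Proof.* For meeting edges $\alpha,\alpha'$ of $P$, the class of $\alpha'-\alpha$ modulo $\Lambda$ depends only on $(g\alpha,g\alpha')$. If $g\alpha\ne g\alpha'$, this is (1), because these two edges have only one common vertex. If $g\alpha=g\alpha'$, comparison with the turn $(\alpha,u,\alpha)$ shows that the class is zero.

Summing these classes along a gallery $\gamma$ in $X_L$ defines $\theta(\gamma)\in\mathbb Z^{\mathcal E}/\Lambda$. If a gallery from $\beta$ to $\alpha$ in $P$ lies over $\gamma$, up to repetition of consecutive terms, then $\alpha-\beta$ represents $\theta(\gamma)$.

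The group $\ker g_*$ is generated by the differences $\alpha-\beta$ with $g\alpha=g\beta$. Since $P$ is connected, each represents $\theta(\gamma)$ for a closed gallery $\gamma$. A closed gallery of length greater than $pq$ splits at a repeated edge into two shorter ones. Hence $\ker g_*/\Lambda$ is generated by $\theta(\gamma_1),\dots,\theta(\gamma_r)$. Choose representatives $z_k\in\ker g_*$ of these classes. Richness, applied to the $N$-fold repetition of $\gamma_k$, gives edges $\alpha_k,\beta_k$ with
$$\alpha_k-\beta_k\equiv Nz_k .$$

Choose an integer vector $\xi'$ with positive coordinates and $g_*\xi'=m'\mathbf1$ for some $m'$. Choose integer vectors $\omega_k\ge\beta_k$ (coordinatewise) with $g_*\omega_k=\mathbf1$. Put
$$\xi''=\xi'+m'\sum_k\omega_k,\qquad m''=(r+1)m'.$$
Then $\xi''-m''\delta\in\ker g_*$, so $\xi''-m''\delta\equiv\sum n_kz_k$ for some integers $n_k$. Choose integers $s_k,y_k$ with
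$$n_k+s_k=m''pq\,y_k,\qquad 0\le s_k<m''pq=Nm'.$$
Set $\zeta=\sum y_kz_k$ and $\xi=N\xi''+\sum s_k(\alpha_k-\beta_k)$. Since $Nm'\omega_k\ge s_k\beta_k$, we have $\xi\ge N\xi'$. Moreover,
$$\xi\equiv Nm''\delta+N\sum_k(n_k+s_k)z_k=Nm''(\delta+pq\,\zeta).$$
Take $m_1=Nm''$. ∎

## 4. Moving configurations

All our motions are built from the following operation. Suppose that the strands $f_{ij}$ of a packet lie on edges of $P$ above the edges $(i,j)$. Slide them along these edges, keeping their heights equal. At height $t$ they contribute the summand $a(t)$ to $\pi_c(a)$. The boundary conditions of $A_L$ show that this is a motion, provided that

- at height $0$ the packet splits into $q$ rows, its $j$-th row being $\{f_{ij}:i\in[p]\}$;
- at height $1$ it splits into $p$ columns, its $i$-th column being $\{f_{ij}:j\in[q]\}$.

Conversely, $q$ rows can be raised to form a packet whenever, for all $i,j$, the strand of the $j$-th row above $v_i$ sits at an end of an edge above $(i,j)$. Columns behave symmetrically.

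Fix $t_*\in(0,1)$. A configuration is *resting* if all its strands have height $t_*$. Its *weight* $\xi\in\mathbb Z^{\mathcal E}$ counts the strands on each edge. Every $\xi\ge0$ with $g_*\xi=m\mathbf1$ is the weight of a resting configuration with $m$ packets. For $e\in E$, let $F_e$ be the set of strands above $e$.

The *activity* of a motion is the largest number of strands that are simultaneously away from height $t_*$. For $S\subset F$ and resting configurations $c,c'$ on $F$, write $c\sim_Sc'$ if they are joined by a motion of activity at most $2pq$ in which every strand of $S$ stays on its closed edge. This is an equivalence relation. It is preserved by the relabelling action $\sigma(x,\mathcal B)=(x\sigma^{-1},\sigma\mathcal B)$ of $\operatorname{Sym}(F\setminus S)$.

**Lemma 4.1 (regrouping).** *If $(x,\mathcal B)$ is resting and $\sigma\in\prod_e\operatorname{Alt}(F_e)$, then $(x,\mathcal B)\sim_F(x,\sigma\mathcal B)$. If there are at least four packets, any two disjoint transversals of $(F_e)_{e\in E}$ can be made into packets in this way.*

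*Proof.* Two packets can exchange their $j$-th rows: lower both to height $0$, regroup, and raise every strand along its original edge. Likewise, they can exchange their $i$-th columns at height $1$.

Number three packets $1,2,3$. Exchange the $j$-th rows of packets $1,2$, and then the $i$-th columns of packets $2,3$. Repeat both steps once. Above $(i,j)$, the packet numbers have been permuted by the 3-cycle $((23)(12))^2$. Above all other edges they are unchanged. So we obtain every 3-cycle in each $F_e$.

The last assertion holds because $\operatorname{Alt}(F_e)$ is 2-transitive when $|F_e|\ge4$. ∎

Call a resting configuration *$S$-full* if every edge of $P$ carries at least four strands outside $S$.

**Lemma 4.2 (turning).** *Let $c$ be $S$-full, and let $(\alpha,u,\alpha')$ and $(\beta,u',\beta')$ be turns with the same image. Let $f\ne f'$ be strands outside $S$, on $\alpha$ and $\beta'$ respectively. Then $c\sim_Sc'$ by a motion that changes the weight by (1) and takes $f$ to $\alpha'$ within $\alpha\cup\alpha'$.*

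*If the two turns coincide, then $c\sim_S\tau c$, where $\tau\in\operatorname{Sym}(F\setminus S)$ interchanges $f,f'$ and moves no other strand on $\alpha\cup\alpha'$. It is a product of $p$ disjoint transpositions if $u$ has height $0$, and of $q$ if $u$ has height $1$.*

*Proof.* Suppose the common image is $((i,j),v_i,(i,j'))$; the case of height $1$ is symmetric. For each $k\ne i$, choose a turn $(\alpha_k,u_k,\alpha_k')$ above $((k,j),v_k,(k,j'))$. Choose distinct strands $f_k,f_k'\notin S$ on $\alpha_k,\alpha_k'$.

By Lemma 4.1 we may assume that $\{f\}\cup\{f_k\}_k$ is the $j$-th row of one packet, and $\{f'\}\cup\{f_k'\}_k$ is the $j'$-th row of another. Lower both packets to height $0$, and raise them again with these two rows exchanged. The first row rises along $\alpha'$ and the $\alpha_k'$. The second rises along $\beta$ and the $\alpha_k$. All other strands return as they came.

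Now $f$ has moved from $\alpha$ to $\alpha'$, and $f'$ from $\beta'$ to $\beta$. Each pair $f_k,f_k'$ has changed places. If the turns coincide, this is relabelling by $\tau=(f\,f')\prod_{k\ne i}(f_k\,f_k')$. ∎

**Lemma 4.3 (rearrangement).** *Let $c,c'$ be $S$-full configurations on $F$ with the same weight, in which each strand of $S$ has the same position. Then $c\sim_Sc'$.*

*Proof.* Write $c=(x,\mathcal B)$ and $U=F\setminus S$. Let $U_\alpha$ be the set of strands of $U$ on $\alpha$. Consider the subgroup
$$H=\{\sigma\in\operatorname{Sym}(U):\sigma c\sim_Sc\}.$$
By Lemma 4.1 it contains every $\operatorname{Alt}(U_\alpha)$.

Suppose $\alpha\ne\alpha'$ meet, and take $\tau\in H$ from Lemma 4.2. Conjugating a 3-cycle $(f\,a\,b)$ of $U_\alpha$ by $\tau$ gives $(f'\,a\,b)\in H$, with $f'\in U_{\alpha'}$. Since $P$ is connected, the 3-cycles in $H$ generate a transitive group on $U$. A transitive group generated by 3-cycles is alternating, so $H\supset\operatorname{Alt}(U)$. One of $p,q$ is odd, so Lemma 4.2 also gives an odd element of $H$. Thus $H=\operatorname{Sym}(U)$.

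This argument applies to every partition $\mathcal B$ into packets for the position map $x$. Hence $(x,\mathcal B)\sim_S(x,\sigma\mathcal B)$ for every such $\mathcal B$ and every transposition $\sigma$ within some $U_\alpha$. These transpositions, together with $\prod_e\operatorname{Alt}(F_e)$, generate $\prod_e\operatorname{Sym}(F_e)$, which is transitive on the partitions into packets. So all configurations with position map $x$ are equivalent.

Finally, choose $\sigma\in\operatorname{Sym}(U)$ such that $\sigma^{-1}c'$ has position map $x$. Then $c'\sim_S\sigma c\sim_Sc$. ∎

Fix edges $\nu_i$ of $P$ above $(i,1)$, for $i\in[p]$. A *spare row* is a row whose strands sit at the height-zero ends of the $\nu_i$. Define *spare columns* symmetrically.

A spare row can be *substituted* into any packet. To do this, lower the packet to height $0$ and raise it again with the spare row as its first row, rising along the $\nu_i$. The old first row is left behind.

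**Lemma 4.4 (absorption).** *There are $\rho,\kappa\in\mathbb Z^{\mathcal E}$ with $g_*\rho=g_*\kappa=\mathbf1$ and the following property. Let $c$ be resting of weight $\xi$, with at least $q+4$ strands outside $S$ on each edge.*

- *The union of $c$ and $q$ spare rows can be moved to a resting configuration of weight $\xi+\rho$.*
- *The union of $c$ and $p$ spare columns can be moved to a resting configuration of weight $\xi+\kappa$.*

*These motions have activity at most $3pq$, and each strand of $S$ stays on its closed edge.*

*Proof.* Fix turns $(\alpha_{ij},u_{ij},\alpha_{ij}')$ above $((i,1),v_i,(i,j))$. For $j=1,\dots,q$, use Lemma 4.1 to form a packet whose first row consists of strands outside $S$ on the edges $\alpha_{ij}$, $i\in[p]$. Substitute a spare row into it. This leaves behind a row at the vertices $u_{ij}$. Each substitution removes at most one resting strand from each edge, so all $q$ steps are possible.

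Now raise the $q$ rows left behind along the edges $\alpha_{ij}'$, forming a new packet. The weight has changed by
$$\rho=\sum_{i,j}(\nu_i-\alpha_{ij}+\alpha_{ij}'),$$
and $g_*\rho=\mathbf1$. The argument for columns is symmetric. ∎

## 5. The factorisation

Let $N_\varepsilon$ denote the open $\varepsilon$-neighbourhood. Call a map $h$ into a metric space *$\varepsilon$-crooked* if, for any subcontinua $B,C$ of its domain that meet,
$$h(B)\subset N_\varepsilon(h(C))\quad\text{or}\quad h(C)\subset N_\varepsilon(h(B)).$$

The map $k$ of (Q3) is $\eta$-crooked in this sense. Otherwise there are meeting closed intervals $B,C$ and points $a\in B$, $b\in C$ with $k(a)\notin N_\eta(k(C))$ and $k(b)\notin N_\eta(k(B))$. Say $a\le b$, and take $b'\le a'$ as in (Q3). Then $b'\notin B$, so $b'\in C$. Hence $a'\in[b',b]\subset C$, a contradiction.

**Proposition 5.1.** *Let $g:P\to X_L$ be rich, let $t_*,\varepsilon\in(0,1)$, and fix a compatible metric on $P$. There are $L'>L$, a diagonal embedding $\Phi:A_L\to A_{L'}$, and a continuous surjection $h:X_{L'}\to P$ such that:*

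(a) *$\Phi(d)=d\circ g\circ h$ for $d\in D_L$;*

(b) *$h$ is surjective on fundamental groups;*

(c) *$h$ is $\varepsilon$-crooked;*

(d) *for each $s\in[0,1]$, the representation $a\mapsto\Phi(a)(s)$ contains a multiple of $\pi_{t_*}$ of relative dimension greater than $1-\varepsilon$.*

*Proof.* **Step 1: the two ends.** Take $\rho,\kappa$ from Lemma 4.4 and put $\delta=q\kappa-p\rho$. Then $g_*\delta=\mathbf1$. Lemma 3.2 gives $\xi,\zeta,m_1$ with
$$\lambda:=\xi-m_1(\delta+pq\,\zeta)\in\Lambda .$$
For a large integer $n$, put
$$m=nm_1,\qquad L'=p'=p(mq+1),\qquad q'=q(mp+1)=p'+1,$$
$$\xi_0=n\xi+p\zeta+\kappa-\rho,\qquad \xi_1=\xi_0+\zeta .$$
Then $g_*\xi_0=g_*\xi_1=m\mathbf1$. All coordinates of $\xi_0$ and $\xi_1$ grow linearly in $n$, and we may assume that they are at least $5$.

Let $c_0$ be a configuration on $[p']$ consisting of a resting part of weight $\xi_0$ and one spare row. Let $c_1$ be a configuration on $[q']$ consisting of a resting part of weight $\xi_1$ and one spare column.

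For each $\alpha\in\mathcal E$, choose resting strands $i_\alpha$ of $c_0$ and $j_\alpha$ of $c_1$ on $\alpha$. Put
$$S=\{(i_\alpha,j_{\alpha'}):\alpha\cap\alpha'\ne\emptyset\}\subset[p']\times[q'].$$
The size of $S$ does not depend on $n$.

**Step 2: joining the ends.** We construct a motion from $c_0\times[q']$ to $[p']\times c_1$ in which each strand $(i_\alpha,j_{\alpha'})\in S$ stays in $\alpha\cup\alpha'$.

Apply Lemma 4.4 repeatedly to absorb the $q(mp+1)$ spare rows at one end and the $p(mq+1)$ spare columns at the other. We obtain resting configurations $\hat c_0,\hat c_1$ with weights
$$\Xi_0=q'\xi_0+(mp+1)\rho,\qquad \Xi_1=p'\xi_1+(mq+1)\kappa .$$
Since $q'=p'+1$,
$$\Xi_0-\Xi_1=\xi_0-p'\zeta-m\delta+\rho-\kappa=n\lambda .$$

Write $-\lambda$ as a sum of vectors (1). Starting from $\hat c_0$, we reach weight $\Xi_1$ by $O(n)$ applications of Lemma 4.2.

All applications of Lemmas 4.2 and 4.4 so far are legitimate for large $n$. Indeed, every coordinate of $q'\xi_0$ and $p'\xi_1$ grows like a positive multiple of $n^2$, while the total change in each coordinate is $O(n)$.

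Next treat the strands $f=(i_\alpha,j_{\alpha'})\in S$ one at a time. Move $f$ from $\alpha$ to $\alpha'$ by Lemma 4.2, using two equal turns, the set $S\setminus\{f\}$, and a partner $f'\notin S$. This does not change the weight. Lemma 4.3 now joins the resulting configuration to $\hat c_1$.

Reversing the absorption of the columns completes the motion. Its activity is $O(n)$, as there are $O(n)$ spare rows and columns.

**Step 3: sweeps.** Given a strand $f$ of $c_0$ and an edge $\alpha$ of $P$, perform the following motion. If $f$ is in the spare row, first substitute that row into a packet. Move $f$ to $\alpha$ by Lemma 4.3, with $S=\emptyset$. Slide its packet to height $0$ and then to height $1$. Then retrace the whole motion.

Concatenating over all $f$ and $\alpha$ gives a motion $\sigma_0$ from $c_0$ to itself, of activity at most $3pq$. In it, every strand traces a null-homotopic loop that covers $P$. Construct $\sigma_1$ for $c_1$ in the same way.

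Define a motion $c(s)$, $s\in[0,5]$, on $[p']\times[q']$ as follows:

- on each of $[0,1]$ and $[1,2]$, run $\sigma_0$ simultaneously on all $q'$ copies of $c_0$;
- on $[2,3]$, run the motion of Step 2;
- on each of $[3,4]$ and $[4,5]$, run $\sigma_1$ simultaneously on all $p'$ copies of $c_1$.

Its activity is $O(n)$, whereas $p'q'\ge n^2$. Fix $n$ so large that the activity is less than $\varepsilon p'q'$.

Let $x_{ij}:[0,5]\to P$ be the path of the strand $(i,j)$. Choose $\eta>0$ such that every $x_{ij}$ takes $\eta$-close points to $\varepsilon$-close points, and take $k$ from (Q3). Apply Lemma 2.1 to the motion $c(k(s))$. This gives $\Phi$ and
$$h(s,i,j)=x_{ij}(k(s)).$$
Both $g$ and $h$ are onto, so $\Phi$ is a diagonal embedding satisfying (a). The activity bound gives (d).

**Step 4: proof of (b).** Neither the sweeps nor the reparametrisation change the homotopy class of a strand's path relative to its endpoints.

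Let $\alpha,\alpha'$ be meeting edges of $P$. Consider the path in $X_{L'}$ through the vertices $v_{i_\alpha},w_{j_{\alpha'}},v_{i_{\alpha'}}$. Both of its edges are indexed by strands in $S$. Its image under $h$ is therefore homotopic, relative to endpoints, to a path inside the arc $\alpha\cup\alpha'$, from the height-$t_*$ point of $\alpha$ to that of $\alpha'$.

Every loop in $P$ based at a point of height $t_*$ is homotopic to a concatenation of such paths. The corresponding paths in $X_{L'}$ concatenate to a loop. This proves (b).

**Step 5: proof of (c).** Each $x_{ij}\circ k$ is $\varepsilon$-crooked. Let $B,C\subset X_{L'}$ be subcontinua that meet. The required alternative is clear if $h(B)=P$, if $h(C)=P$, or if $B\cup C$ lies in one edge.

Otherwise one of them, say $B$, contains a vertex. Suppose it is $v_i$; the case of $w_j$ is symmetric. Let $s_1<s_2<1$ be the first times at which $k$ equals $1$ and $2$. Because of the sweeps, $h$ maps both segments $[0,s_1]$ and $[s_1,s_2]$ of every edge onto $P$.

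Since $h(B)\ne P$, the continuum $B$ lies in the star of $v_i$, below height $s_1$. Since $C$ meets $B$ and $h(C)\ne P$, the continuum $C$ lies in the same star, below height $s_2$.

On this part of the star, $h(s,i,j)=x_{i1}(k(s))$ is independent of $j$. The sets of heights of $B$ and $C$ are intervals that meet. So the crookedness of $x_{i1}\circ k$ gives the required alternative. ∎

## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* For each open interval in $(0,1)$ with rational endpoints, fix a nonzero continuous function supported in it. List all pairs consisting of a positive integer and such a function as $(l_n,z_n)_{n\ge1}$, with $l_n\le n$.

Put $L_1=2$ and choose a rich map $g_1:P_1\to X_{L_1}$. Here and below we subdivide $P_n$ as needed. Suppose that the system has been constructed up to $A_{L_n}$, and that $g_n:P_n\to X_{L_n}$ is rich. Make two choices.

- Choose $t_n\in(0,1)$ at which the image in $A_{L_n}$ of the central element $z_n\in A_{L_{l_n}}$ is nonzero. This is possible because the connecting maps are injective.
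- Choose $0<\varepsilon_n<2^{-n}$ such that $\varepsilon_n$-close points of $P_n$ have $2^{-n}$-close images in each of $X_{L_1},\dots,X_{L_n}$, for fixed metrics on these spaces.

Proposition 5.1, with $t_*=t_n$ and $\varepsilon=\varepsilon_n$, gives $L_{n+1}$, $\Phi_n$ and $h_n:X_{L_{n+1}}\to P_n$.

The group $\pi_1(P_{n+1})$ is free and $(h_n)_*$ is onto, so $(\varphi_n)_*$ lifts through $(h_n)_*$. Graphs are aspherical, so there is $g_{n+1}:P_{n+1}\to X_{L_{n+1}}$ with $h_ng_{n+1}\simeq\varphi_n$. By Lemma 3.1 we may take it rich. This completes the recursion. Let $A=\varinjlim A_{L_n}$.

*Simplicity.* A nonzero closed ideal of $A$ meets some $A_{L_l}$ in a nonzero ideal. It therefore contains the image of $z_n\in A_{L_{l_n}}$ for some $n$. By (d) and the choice of $t_n$, the image of this element in $A_{L_{n+1}}$ is nonzero in every irreducible representation. So the ideal contains $1$.

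*Traces.* Every tracial state $\tau$ of $A_{L_{n+1}}$ is an average of normalised traces of point evaluations. By (d),
$$|\tau(\Phi_n(a))-\operatorname{tr}(a(t_n))|\le2\varepsilon_n\|a\|\qquad(a\in A_{L_n}).$$
Thus two tracial states of $A$ differ by at most $4\varepsilon_n$ on the unit ball of $A_{L_n}$, for every $n$, and so they coincide. A tracial state exists by compactness. Now (Q1) and (Q2) give assertion 1.

*The spectrum.* By (a), $X$ is the inverse limit of the sequence of surjections
$$X_{L_1}\xleftarrow{g_1}P_1\xleftarrow{h_1}X_{L_2}\xleftarrow{g_2}P_2\xleftarrow{h_2}\cdots .$$
So $X$ is a curve, and assertion 3 holds with $\varphi_n'=h_ng_{n+1}$.

Let $B,C\subset X$ be subcontinua that meet, with images $B_n,C_n$ in $X_{L_n}$. By (c), after interchanging $B$ and $C$ if necessary,
$$h_n(B_{n+1})\subset N_{\varepsilon_n}(h_n(C_{n+1}))$$
for infinitely many $n$. For such $n$ and all $l\le n$, we get $B_l\subset N_{2^{-n}}(C_l)$. Hence $B_l\subset C_l$ for every $l$, and $B\subset C$ by compactness. This proves assertion 2. ∎

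*Proof of Corollary B.* (1) Take every $P_n$ to be an arc. By Theorem A and (Q4), $X$ is the pseudo-arc. Continuity of K-theory gives $K_0(D)=\mathbb Z[1_D]$ and $K_1(D)=0$. The unital inclusion into $\mathcal Z$ is therefore an isomorphism on K-theory. Both algebras satisfy the UCT, so it is a KK-equivalence.

(2) Write the given continuum as an inverse limit of circles and apply Theorem A. The resulting $X$ is hereditarily indecomposable and circle-like, and has the same Čech cohomology. Apply (Q4).

(3) Every curve is an inverse limit of graphs, by Freudenthal's theorem. Replacing the bonding maps by homotopic maps does not change the shape of the limit [MS].

(4) The spectrum of a diagonal in $\mathcal Z$ is connected, since $\mathcal Z$ has no nontrivial projections. If it is one-dimensional, it is an inverse limit of graphs $P_n$. Then $K_1(D)=\varinjlim H^1(P_n;\mathbb Z)$ is countable and torsion-free.

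Conversely, the zero group occurs by (1). A nonzero countable torsion-free abelian group is an increasing union of nonzero finitely generated free abelian groups. The inclusions are induced on $H^1$ by maps between finite wedges of circles. Apply Theorem A to these maps. ∎

## 7. Proof of Theorem C

This section is independent of Sections 2–6. We first recall what we need from [OW].

Their algebra at level $L$ has generators $c_1,\dots,c_L,s$. Writing $d_i=c_i^*c_i$, the relations are
$$c_1\ge0,\quad c_ic_i^*=d_1,\quad d_id_j=0\ (i\ne j),\quad c_1s=s,\quad s^*s+\sum_i d_i=1 .$$
By [OW, Proposition 5.1], the spectrum $T_L$ of their diagonal is a union of $L$ connected *branches*, meeting only at a centre $o$ (denoted there by $1_0$). The $i$-th branch consists of an arc from $o$, which we call its *spoke*, followed by $L$ parallel edges. In the coordinates of that proposition:

- $d_i$ vanishes off the $i$-th branch, increases linearly from $0$ to $1$ along the spoke, and equals $1$ on the rest of the branch;
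- the complement of the union $\Sigma_L$ of the closed spokes is $\bigcup_j\{c_j^*ss^*c_j>0\}$.

Let $L'=LM(KL+1)$. Divide $[L']$ into $L$ consecutive blocks of equal size, and let $b:[L']\to[L]$ record the block. Mark the generators at level $L$ with a bar. The proof of [OW, Proposition 2.3] shows that the connecting map satisfies
$$\Phi(\bar d_l)=\sum_{b(i)=l}\psi_i(d_i),\qquad \psi_i(t)=4t\ \text{ for }0\le t\le\tfrac14,\tag{2}$$
for certain continuous functions $\psi_i$. It also shows that $\Phi(\bar s^*\bar s)$ is the sum of a function of $s^*s$ and functions of $LM$ of the $d_i$, all vanishing at $0$.

By (2), the spectral map $T_{L'}\to T_L$ takes $o$ to $o$, and branch $i$ into branch $b(i)$. It maps the first quarter of spoke $i$ linearly onto spoke $b(i)$.

Let $X=\varprojlim T_{L_n}$, and write $o=(o,o,\dots)\in X$. The trace of $\mathcal Z$ induces a probability measure $\mu$ of full support on $X$, with marginals $\mu_n$. Automorphisms preserve the unique trace, so
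$$\mathcal V=\{\mu(V):V\subset X\text{ is open with at most one boundary point}\}$$
is a conjugacy invariant. We shall prove
$$\mathcal V=[0,1]\cap\bigcup_nL_n^{-1}\mathbb Z.\tag{3}$$

**Measure estimates.** If $y^*y$ and $yy^*$ lie in the diagonal, the sets where they are positive have equal measure. Taking $y=c_i$ shows that the open branches $\{d_i>0\}$ of $T_{L_n}$ all have the same measure, which is at most $1/L_n$. Taking $y=s$ and using $ss^*\le d_1$ gives
$$\mu_n(\{o\})\le\mu_n\{s^*s>0\}\le1/L_n .$$
Taking $y=s^*c_j$, and using the description of $\Phi(\bar s^*\bar s)$, gives
$$\mu_n(T_{L_n}\setminus\Sigma_{L_n})\le L_n\,\mu_n\{s^*s>0\}\le\frac{L_n(1+L_nM_n)}{L_{n+1}}\le\frac2{K_n}\longrightarrow0.\tag{4}$$

**The space of branches.** Let $\Omega=\varprojlim([L_n],b)$. If $x\ne o$, then $x_n$ lies in a unique open branch for all large $n$. These branches define a continuous map $\chi:X\setminus\{o\}\to\Omega$.

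Each set $Y_\omega=\chi^{-1}(\omega)\cup\{o\}$ is an inverse limit of branches, and so is connected. The preimage under $\chi$ of a cylinder set of level $l$ has measure
$$\lim_n\frac{L_n}{L_l}\cdot\frac{1-\mu_n(\{o\})}{L_n}=\frac1{L_l}.\tag{5}$$
In particular, each $Y_\omega$ is a null set. Preimages of clopen sets are open, with boundary contained in $\{o\}$. This proves the inclusion $\supset$ in (3).

**A dense family of rays.** For $\omega\in\Omega$ and $t\in(0,1]$, define $r_n(\omega,t)\in X$ as follows. For $l\ge n$, its $l$-th coordinate is the point of spoke $\omega_l$ at which $d_{\omega_l}=4^{n-l}t$. The map $r_n$ is continuous, and $r_n(\omega,t)=r_{n+1}(\omega,t/4)$. Hence
$$R_\omega=\bigcup_n r_n(\{\omega\}\times(0,1])$$
is a connected subset of $\chi^{-1}(\omega)$.

The union of the $R_\omega$ is dense in $X$. Indeed, a nonempty basic open set is, for all large $n$, the preimage of a set $U_n\subset T_{L_n}$ of fixed positive measure. By (4) and $\mu_n(\{o\})\to0$, the set $U_n$ eventually meets $\Sigma_{L_n}\setminus\{o\}$. The basic open set then contains some $r_n(\omega,t)$.

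**The inclusion $\subset$ in (3).** Let $V$ be open with $\partial V\subset\{y\}$. Then $V\setminus\{y\}$ is clopen in $X\setminus\{y\}$.

If $y\ne o$, the set $\bigcup_{\omega\ne\chi(y)}Y_\omega$ is connected, misses $y$, and has measure $1$. So $\mu(V)\in\{0,1\}$.

If $y=o$, each $R_\omega$ lies in $V$ or misses it. The set $\Omega_V=\{\omega:r_1(\omega,1)\in V\}$ is clopen. The clopen subsets $V\setminus\{o\}$ and $\chi^{-1}(\Omega_V)$ of $X\setminus\{o\}$ agree on a dense set, so they are equal. By (5), $\mu(V)\in L_n^{-1}\mathbb Z$ for some $n$.

This proves (3), and with it the first assertion of Theorem C.

**Continuum many classes.** In the recursive proof of [OW, Theorem 2.2], all sufficiently large $K_n$ and $M_n$ are allowed at each step. For $K_n$ this is their Proposition 2.7. For $M_n$, the proof of their Proposition 2.9 requires only that each of finitely many given nonzero continuous functions on $[0,1]$ be nonzero at some point $i/M_n$.

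Let $\mathcal S$ be any set of primes congruent to $3$ modulo $4$, and start with $L_1=2$. By Dirichlet's theorem, choose a sufficiently large even $K_n\ge n$ such that $K_nL_n+1$ is prime. This prime is congruent to $1$ modulo $4$. Let $M_n$ be a sufficiently large power of $2$ times the product of the primes in $\mathcal S$ that are at most $n$.

A prime congruent to $3$ modulo $4$ then divides some $L_n$ exactly when it lies in $\mathcal S$. By (3), different sets $\mathcal S$ give non-conjugate diagonals. ∎
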